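\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,geometry,hyperref}
\allowdisplaybreaks
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{\bf Strong-Field Rotating Metric with Arbitrary Spin in the
$R\Box^{-2}R$ Nonlocal Gravity Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the leading nonlocal correction to the Kerr metric for the gravity
action containing the term $R\Box^{-2}R$. Earlier rotating metrics for this model
assume a weak field or slow rotation, or are generated by the Newman--Janis
algorithm. Ours solves all the field equations at first order in the nonlocal
coupling and is exact in the mass and the spin. It is given in closed form by
logarithms and one dilogarithm. The correction is controlled by a scalar charge,
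which a star carries and which makes the Kerr horizon singular. For the Yukawa
sign of the coupling we show, without perturbation theory and under stated bounds
on the auxiliary fields, that regular black holes receive no correction. Finally,
we calculate the frame dragging for any spin and find that its leading nonlocal
correction is absent from the earlier metrics.
\end{abstract}

\section{Introduction}

Terms containing the inverse d'Alembertian can change gravity at cosmological
distances while having little effect at short ones. They were considered by
Wetterich \cite{Wetterich} and by Deser and Woodard \cite{DW}, and have been
studied mostly as an origin of the late-time acceleration. The RR model of
Maggiore and Mancarella \cite{MM} adds to the Einstein--Hilbert action a term
$R\Box^{-2}R$ with a mass scale $M$. Its static solution was obtained in
\cite{MM}, following \cite{KM}, and an iteration in powers of $M^2$ was applied to
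charged static solutions in \cite{FM}. As a dark energy model it conflicts with
Lunar Laser Ranging under plausible assumptions, whereas the related RT model does
not \cite{LLR}.

Rotation was first treated by Kumar, Panda and Patel \cite{KPP1}. They found the
metric in linearized gravity, where the frame dragging equals that of General
Relativity (GR), and obtained $M\le3.299\times10^{-15}$~eV from Gravity Probe B.
In \cite{KPP2} the same authors considered the strong field. They kept the nonlocal
term to first order in the spin, integrated the resulting equation numerically,
and found that the Newman--Janis algorithm gives a different answer. That slowly
rotating metric was then used to calculate orbital frequencies \cite{Patel}. To
our knowledge, the field equations with nonzero auxiliary fields have not been
solved at finite spin.

The obstacle is a potential term for one of the auxiliary fields. Scalars without a
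potential alter only the $(r,\theta)$ block of a stationary axisymmetric metric,
and the change follows by quadrature \cite{EG,BG}. A potential acts as a position
dependent cosmological constant and also sources the $(t,\phi)$ block, which obeys
coupled partial differential equations. Analytic corrections to the Kerr metric
have recently been found by Hu, Li and Yunes \cite{HLY,LHY}. They use the Teukolsky
equation and treat local interactions built from the Riemann tensor, which is a
different class of sources.

In this work, we solve the RR equations on the Kerr background at order $M^2$, with
no expansion in the mass or in the spin. We find that it is enough to rescale the
four legs of Carter's frame \cite{Carter68} by factors linear in $\cos^2\theta$.
The field equations then become five ordinary differential equations for three
functions. These are compatible, and we integrate them explicitly.

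The plan of the paper is the following. Sec.~\ref{sec:model} sets up the model and
its first-order equations. The rotating metric is derived in
Sec.~\ref{sec:metric}, and the result is Eq.~\eqref{final}. Its behaviour at the
Kerr horizon and the case of black holes are examined in Sec.~\ref{sec:sing}.
Sec.~\ref{sec:drag} treats frame dragging and a bound on $M$, and
Sec.~\ref{sec:concl} concludes. The integrals that we need are listed in the
Appendix. We set $G=c=1$ and use the signature $(-,+,+,+)$.

\section{The Model and its field equations}\label{sec:model}

The action is
\begin{equation}
\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\Big[R-\mu\,R\frac{1}{\Box^2}R\Big]
+\text{matter}.
\end{equation}
The choice $\mu=-M^2/6$ gives the Yukawa potentials of
\cite{KPP1},\footnote{We define $M$ as the mass in the factor $e^{-Mr}$ of these
potentials, since this is the quantity bounded in \cite{KPP1}. By
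Eq.~\eqref{trace}, the coefficient $M^2/3$ in the action printed there corresponds
to a Yukawa mass $\sqrt2M$.} and $\mu=+M^2/6$ is the choice of \cite{MM}. We allow
both signs unless stated otherwise. In terms of two auxiliary fields $U$ and $S$,
and with $F=1-2\mu S$, the field equations are \cite{MM}
\begin{gather}
FG_{\alpha\beta}=8\pi T_{\alpha\beta}
+\mu\Big[-2\nabla_\alpha\nabla_\beta S-2Ug_{\alpha\beta}
+t_{\alpha\beta}-\tfrac12 g_{\alpha\beta}\,t^\gamma{}_\gamma\Big],\label{eom}\\
\Box U=-R,\qquad \Box S=-U,\label{aux}
\end{gather}
where
\begin{equation}
t_{\alpha\beta}=-\partial_\alpha S\,\partial_\beta U-\partial_\beta S\,\partial_\alpha U
+\tfrac12U^2g_{\alpha\beta}.\label{t}
\end{equation}
The trace of \eqref{eom}, combined with \eqref{aux}, gives
\begin{equation}
\nabla^\alpha(F\nabla_\alpha U)=8\pi T-2\mu\,U(3+U).\label{trace}
\end{equation}

\subsection{First order in the coupling}

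Outside the source, we expand in $\mu$ around a Ricci-flat metric. The corrections
to $U$ and $S$ affect the metric only at order $\mu^2$, so it suffices to solve
\begin{equation}
\Box U=0,\qquad \Box S=-U\label{aux0}
\end{equation}
on the background. Eq.~\eqref{eom} becomes
$R_{\alpha\beta}=\mu(-2\nabla_\alpha\nabla_\beta S+Ug_{\alpha\beta}+t_{\alpha\beta})$.
The first two terms are exactly those produced by a conformal factor $1+2\mu S$.
Hence, up to $O(\mu^2)$,
\begin{equation}
g_{\alpha\beta}=(1+2\mu S)\,\tilde g_{\alpha\beta},\qquad
\tilde R_{\alpha\beta}=\mu\,t_{\alpha\beta}.\label{first}
\end{equation}
By \eqref{aux0}, the tensor
$t_{\alpha\beta}-\frac12g_{\alpha\beta}t^\gamma{}_\gamma$ is divergence free.

\section{Metric for arbitrary spin}\label{sec:metric}

The background is the Kerr metric with mass $m>0$ and rotation parameter $a$, in
Boyer--Lindquist coordinates. We write
\begin{gather}
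x=r-m,\qquad \sigma^2=m^2-a^2,\qquad \Delta=r^2-2mr+a^2=x^2-\sigma^2,\nonumber\\
p=a\cos\theta,\qquad P=a^2-p^2,\qquad \Sigma=r^2+p^2 .
\end{gather}
We work in $r>r_+=m+\sigma$ if $|a|\le m$, and in $r>0$ otherwise. A prime denotes
$d/dr$. Three transcendental functions will appear,
\begin{equation}
L=\int_r^\infty\frac{dr}{\Delta},\qquad
N=xL+\frac12\ln\frac{\Delta}{\ell^2},\qquad
D=\int_r^\infty L^2\,dr ,\label{LND}
\end{equation}
where $\ell$ is an arbitrary length. For $|a|<m$,
\begin{equation}
L=\frac1{2\sigma}\ln\frac{x+\sigma}{x-\sigma},\qquad
D=\frac1\sigma\,\mathrm{Li}_2\Big(\frac{2\sigma}{x+\sigma}\Big)-(x-\sigma)L^2 .
\end{equation}
The derivation uses only $L'=-1/\Delta$, $N'=L$ and $D'=-L^2$, so it holds for
$|a|>m$ as well. Every expression below that contains $1/\sigma^2$ has a finite
limit at $|a|=m$.

\subsection{Auxiliary fields}

On stationary axisymmetric functions,
$\Sigma\Box=\partial_r\Delta\partial_r+\partial_pP\partial_p$. We take for $U$ the
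monopole that vanishes at infinity. Eqs.~\eqref{aux0} are solved by
\begin{gather}
U=qL,\qquad S=q\Big(S_0(r)-\frac{PL}{6}\Big)+\text{const},\label{US}\\
S_0=-\frac r3-\frac{\Delta L}{6}+mrL-2mN+\frac{4m^2}{3}(NL+D),\nonumber
\end{gather}
as one sees from
\begin{equation}
\Delta S_0'=-\frac{(r+2m)\Delta L}{3}-\frac\Delta6-mr-\frac{4m^2}{3}N,\qquad
(\Delta S_0')'=-\Big(r^2+\frac{a^2}3\Big)L .\label{S0p}
\end{equation}
A change of $\ell$ adds a multiple of $L$ and a constant to $S$. For a material
body, Gauss's theorem applied to \eqref{trace} at $\mu=0$ fixes the scalar charge,
\begin{equation}
q=-2\int T\sqrt{-g}\,d^3x .
\end{equation}
A nonrelativistic body has $q=2m$. For $a=0$ this gives $U=-\ln(1-2m/r)$, as in
\cite{KM,MM}.

\subsection{Computation of the Ricci tensor}

Let $a\ne0$ for the moment, and put $\tau=t-a\phi$ and $\psi=-\phi/a$. Consider
\begin{equation}
d\tilde s^2=-e^{h_0}\frac\Delta\Sigma(d\tau-p^2d\psi)^2
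+e^{h_1}\frac\Sigma\Delta dr^2+e^{h_2}\frac\Sigma P dp^2
+e^{h_3}\frac P\Sigma(d\tau+r^2d\psi)^2 ,\label{carter}
\end{equation}
where $h_0,\dots,h_3$ depend on $r$ and $p$. This is the Kerr metric when they
vanish. We restrict them by
\begin{equation}
h_1=h_2+h_3-h_0-2\Sigma\,n(r),\label{h1}
\end{equation}
and use the abbreviations
\begin{gather}
w=\tfrac12(h_0+h_3),\qquad c=\tfrac12(h_0-h_3),\nonumber\\
k=h_0+\Sigma n,\qquad l=h_3-\Sigma n,\qquad
u=h_0-\Sigma n,\qquad v=h_3+\Sigma n,\\
\lambda=\tfrac12\ln(\Delta P)+w,\qquad \chi=\tfrac12\ln(\Delta/P)+c,\qquad
\Gamma=\ln\sqrt{-\tilde g}=\ln\Sigma+h_2+l .\nonumber
\end{gather}
Subscripts $r,p$ on these scalars denote partial derivatives. The quantities
$K^i=\sqrt{-\tilde g}\,\tilde g^{ii}$ are $K^r=\Delta e^k$ and $K^p=Pe^l$.

Let $A,B\in\{\tau,\psi\}$ and $i,j\in\{r,p\}$, and let $\mathsf G$ be the matrix
$\tilde g_{AB}$. With $\mathsf J_i=\mathsf G^{-1}\partial_i\mathsf G$, the standard
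formulae for a block diagonal metric with two commuting Killing vectors are
$\tilde R_{Ai}=0$ and
\begin{equation}
\sqrt{-\tilde g}\,\tilde R^A{}_B=-\frac12\sum_i\partial_i(K^i\mathsf J_i)^A{}_B,\qquad
\tilde R_{ij}=R^{(2)}_{ij}-\nabla^{(2)}_i\nabla^{(2)}_j\lambda
-\frac14\mathrm{tr}(\mathsf J_i\mathsf J_j).\label{ricci}
\end{equation}
The label $(2)$ refers to the $(r,p)$ block. In our case
\begin{equation}
\mathsf G=e^\lambda E^{T}\begin{pmatrix}-1&0\\0&1\end{pmatrix}E,\qquad
E=\frac1{\sqrt\Sigma}\begin{pmatrix}e^{\chi/2}&-p^2e^{\chi/2}\\
e^{-\chi/2}&r^2e^{-\chi/2}\end{pmatrix}.
\end{equation}
Differentiation gives
\begin{equation}
dE\,E^{-1}=\frac12\begin{pmatrix}\xi&-\eta-\kappa\\ \eta-\kappa&-\xi\end{pmatrix},
\qquad
\mathsf J=d\lambda\,\mathbf 1+E^{-1}\begin{pmatrix}\xi&-\eta\\ \eta&-\xi\end{pmatrix}E,
\end{equation}
with the one-forms
\begin{equation}
\xi=d\chi+\frac{2(p\,dp-r\,dr)}\Sigma,\quad
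\eta=\frac{2(pe^{\chi}dp-re^{-\chi}dr)}\Sigma,\quad
\kappa=\frac{2(pe^{\chi}dp+re^{-\chi}dr)}\Sigma .
\end{equation}

Since $t_{AB}\propto g_{AB}$, the traceless part of $\tilde R^A{}_B$ must vanish.
By \eqref{ricci}, this is equivalent to the two equations
$\sum_i[\partial_i(K^i\eta_i)+K^i\kappa_i\xi_i]=0$ and
$\sum_i[\partial_i(K^i\xi_i)+K^i\kappa_i\eta_i]=0$. Written out, they are
\begin{gather}
e^{-c}\,\partial_p(pe^{u})-e^{c}\,\partial_r(re^{v})=0,\label{E1}\\
\partial_r\Big[K^r\Big(\chi_r-\frac{2r}\Sigma\Big)\Big]
+\partial_p\Big[K^p\Big(\chi_p+\frac{2p}\Sigma\Big)\Big]
+\frac{4(p^2\Delta e^u-r^2Pe^v)}{\Sigma^2}=0 .\label{E2}
\end{gather}
The other components that we need are
\begin{align}
-\sqrt{-\tilde g}\,\tilde R^A{}_A&=\partial_r(K^r\lambda_r)+\partial_p(K^p\lambda_p),
\label{E3}\\
\tilde R_{rp}&=-\lambda_{rp}+\tfrac12\big(\lambda_r\partial_p\ln\tilde g_{rr}
+\lambda_p\partial_r\ln\tilde g_{pp}-\lambda_r\lambda_p-\xi_r\xi_p+\eta_r\eta_p\big),
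\label{E4}\\
-\sqrt{-\tilde g}\,(\tilde R^r{}_r-\tilde R^p{}_p)&=K^r\Theta_r-K^p\Theta_p ,
\label{E5}
\end{align}
where $\Theta_i=\lambda_{ii}-\Gamma_i\lambda_i+\frac32\lambda_i^2
+\frac12(\xi_i^2-\eta_i^2)$, with no sum over $i$. On the Kerr background
$\Delta\Theta_r=P\Theta_p=-1+4p^2/\Sigma+2p^2(P-\Delta)/\Sigma^2$.

We now keep the terms linear in $h_0,\dots,h_3$. With
\begin{equation}
\cN=\frac2\Sigma\Big[pPv_p-(a^2+p^2)v-r^2\partial_r\Big(\frac{\Delta u}r\Big)\Big],
\end{equation}
the linear parts of \eqref{E1}--\eqref{E5} are, in the same order,
\begin{align}
\cV&=pu_p-rv_r-2\Sigma n,\\
\cX&=\partial_r(xk+\Delta c_r)+\partial_p(pl+Pc_p)+\cN-4(a^2-3p^2)n-4(r\Delta n)',\\
\cW&=\partial_r(xk+\Delta w_r)+\partial_p(Pw_p-pl),\\
\delta\tilde R_{rp}&=-w_{rp}+\frac{x}{2\Delta}\partial_p(h_1-h_0)
-\frac p{2P}\partial_r(h_2-h_3)+\frac{p\,\partial_rh_3+r\,\partial_ph_0}\Sigma,\\
\cY&=\Delta w_{rr}+x\,\partial_r(2h_0-h_2+\Sigma n)-Pw_{pp}
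+p\,\partial_p(k+h_3-h_2)\nonumber\\
&\quad+2w+\cN-2r\Delta n'+8(p^2-rx)n .
\end{align}
The source in \eqref{first} is proportional to $\mu q^2$. From here on we remove
this factor from $h_0,\dots,h_3$ and $n$. Inserting \eqref{US} in \eqref{t}, we have
to solve
\begin{equation}
\cV=\cX=0,\qquad \cW=-\Sigma L^2,\qquad \delta\tilde R_{rp}=\frac{pL}{3\Delta},\qquad
\cY=-2S_0'-\frac P{3\Delta}.\label{system}
\end{equation}

The only equation not contained in \eqref{system} is the trace of the $(r,p)$ block,
and it follows from the others. Indeed, if \eqref{system} holds, the first-order part
of $\tilde R_{\alpha\beta}-\mu t_{\alpha\beta}$ has only the components
$\mathcal E g_{ij}$, for some function $\mathcal E$. Its trace reverse then has only
the components $-\mathcal E g_{AB}$, and divergence $\mathcal E\,\partial_i\lambda$.
This divergence vanishes by the Bianchi identity and the remark after \eqref{first}.
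As $\partial_p\lambda=-p/P$ is nonzero off the equator, $\mathcal E=0$.

\subsection{Reduction to radial equations}

We make the ansatz
\begin{equation}
h_0=C+X+\Sigma y,\qquad h_3=C+\Sigma z,\qquad h_2=h_3+Pf,\label{ansatz}
\end{equation}
where $C,X,y,z,f$ depend on $r$ only. Then
$\cV=\Sigma\,[2y-4n-r(z+n)']-r\,[C'+2r(y+z)]$, which vanishes if
\begin{equation}
y=2n+\frac r2(z+n)',\qquad C'=-2r(y+z).\label{yC}
\end{equation}
These relations imply
\begin{gather}
\partial_rh_3=\Sigma z'-2ry=p^2z'-4rn-r^2n',\qquad
\partial_r(h_0-X)=\Sigma y'-2rz,\\
\begin{split}
\cN={}&2(a^2+2r^2-3p^2)(z+n)-2C-r^2[\Delta(z+n)']'-2r^2(\Delta n/r)'\\
&-\frac{2r^2}\Sigma\big[(\Delta X/r)'+4mr(z+n)\big].
\end{split}
\end{gather}
We remove the term in $1/\Sigma$ by requiring
\begin{equation}
(\Delta X/r)'=-4mr(z+n).\label{X}
\end{equation}
All the remaining expressions are now polynomials in $p$. Define
\begin{gather}
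\zeta=(\Delta z')'-6z,\qquad \varepsilon=f+2(y+n-z),\nonumber\\
\nu=r(\Delta n')''+6(\Delta n')'+6(r-2m)n' .
\end{gather}
For arbitrary $z$, $n$ and $f$, substitution gives
\begin{align}
\cW-\cX&=\partial_r(\Delta\partial_rh_3)+\partial_p(P\partial_ph_3-2pl)-\cN
+4(a^2-3p^2)n+4(r\Delta n)'\nonumber\\
&=\Sigma\zeta,\label{P1}\\[4pt]
2\cW&=\partial_r^2(\Delta h_0)+\partial_r(\Delta\partial_rh_3+2x\Sigma n)
+2\partial_p(Pw_p-pl)\nonumber\\
&=\Sigma\big[(\Delta y)''+(\Delta z'+2xn)'-6y-12z+6n\big]
+4mr\big[2y-4n-r(z+n)'\big]\nonumber\\
&=\tfrac12\Sigma\,(r\zeta'+4\zeta+\nu),\label{P2}\\[4pt]
\delta\tilde R_{rp}&=-p\Big[y'+\frac{x\varepsilon}\Delta+\frac{f'}2\Big]
=-\frac p{2\Delta}\big[(\Delta\varepsilon)'+2\Delta(z-n)'\big],\label{P3}\\[4pt]
\cY-\cW&=-x\,\partial_r(h_2+h_3)-2Pw_{pp}+p\,\partial_p(4w-Pf)+2l+\cN
-2r\Delta n'+8(p^2-rx)n\nonumber\\
&=-\Sigma\zeta-\frac\Delta{r^2}(r^4n')'-P\big[r(z+n)'+xf'\big]
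+p^2(2\varepsilon+\Delta z'').\label{P4}
\end{align}
We trade $f$ for a function $Y$ through $\varepsilon=Y/\Delta-\Delta z''/2$, and note
the identity $(\Delta^2z'')'=\Delta(4z'+\zeta')$. By \eqref{P1}--\eqref{P4}, the
system \eqref{system} is then equivalent to
\begin{subequations}\label{radial}
\begin{align}
\zeta&=-L^2,\label{ra}\\
\nu&=-2rL/\Delta,\label{rb}\\
Y'&=2\Delta n'+L/3,\label{rc}\\
\Delta^2(r^4n')'/r^2-2a^2Y&=2\Delta S_0',\label{rd}\\
r(z+n)'+xf'+2Y/\Delta&=1/(3\Delta).\label{re}
\end{align}
\end{subequations}

\subsection{Solution of the radial equations}

Eqs.~\eqref{radial} are five conditions on the three functions $z$, $n$ and $Y$. Let
\begin{equation}
\rho=\frac{(8m-r)L+2}{3\Delta^2}-\frac{2x\,(3r+8mN)}{3\Delta^3},\qquad
Z_j=\int r^j\rho\,dr\quad(j=0,1,2,3).\label{rho}
\end{equation}
We claim that a solution, for any choice of the integration constants, is
\begin{subequations}\label{sol}
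\begin{align}
z&=\frac14\Big[L^2-\frac{(xL-1)^2}{\sigma^2}\Big],\\
n&=\frac{L^2}{12}+\Big(\frac{a^2}{2r^4}-\frac{2m}{3r^3}\Big)Z_3
+\frac{Z_1}2-\frac{mZ_0}3,\\
Y&=\frac{\Delta^2}{r^4}Z_3 .
\end{align}
\end{subequations}
We check the five equations in turn.

\emph{Eq.~\eqref{ra}.} We have $4\sigma^2z=-\Delta L^2+2xL-1$ and
$2\sigma^2z'=-xL^2+2L-x/\Delta$. It follows that
\begin{equation}
\Delta z'=2xz-L,\qquad \Delta z''=2z+\frac1\Delta,\label{zid}
\end{equation}
and $\zeta=2xz'-4z+1/\Delta=-L^2$.

\emph{Eq.~\eqref{rc}.} Differentiating \eqref{sol} gives
\begin{equation}
\frac{Y'}\Delta=\frac{4(mr-a^2)}{r^5}Z_3+\frac{\Delta\rho}r=2n'+\frac L{3\Delta}.
\end{equation}

\emph{Eq.~\eqref{rd}.} The last equality can be written as
\begin{equation}
r^4n'=\frac{2(mr-a^2)}rZ_3+r^3\hat\rho,\qquad
\hat\rho=\frac{(4m-r)L+1}{3\Delta}-\frac{x\,(3r+8mN)}{3\Delta^2}.\label{np}
\end{equation}
The function $Z_3$ cancels from the left side of \eqref{rd}. Using
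$mr-a^2=rx-\Delta$, what remains is
\begin{equation}
\Delta^2\big[2(mr-a^2)\rho+3\hat\rho+r\hat\rho'\big]
=-\frac{2(r+2m)\Delta L}3-\frac\Delta3-2mr-\frac{8m^2}3N .
\end{equation}
This equals $2\Delta S_0'$ by \eqref{S0p}.

\emph{Eq.~\eqref{rb}.} For any $n$ one has
$[\Delta^2(r^4n')'/r^2]'=r\Delta\nu+4a^2\Delta n'$. Differentiating \eqref{rd} and
using \eqref{rc} and \eqref{S0p} therefore gives $r\Delta\nu=-2r^2L$.

\emph{Eq.~\eqref{re}.} By \eqref{zid}, $f=(Y-\frac12)/\Delta+z-6n-r(z+n)'$. With
\eqref{zid} and \eqref{rc}, $\Delta$ times the left side of \eqref{re} becomes
\begin{equation}
\Big(\frac x3-r\Big)L-\frac{mx}\Delta
+\Big[m\Delta n'-\frac{2\sigma^2Y}\Delta-\frac{x\Delta}{r^3}(r^4n')'\Big].\label{last}
\end{equation}
In the bracket we use \eqref{rd}, \eqref{np} and $\sigma^2r+a^2x=m(mr-a^2)$. Again
$Z_3$ cancels, and the bracket equals
\begin{equation}
\frac{m\Delta\hat\rho-2xS_0'}r=\Big(r-\frac x3\Big)L+\frac{mx}\Delta+\frac13 .
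\end{equation}
So \eqref{last} equals $1/3$, as required.

\subsection{The resulting metric}

We have shown that the vacuum equations \eqref{eom} are satisfied up to $O(\mu^2)$ by
the fields \eqref{US} and the metric
\begin{equation}
\boxed{\begin{aligned}
ds^2=(1+2\mu S)\Big\{&-(1+\mu q^2h_0)\frac\Delta\Sigma\,(dt-a\sin^2\theta\,d\phi)^2\\
&+(1+\mu q^2h_1)\frac\Sigma\Delta\,dr^2+(1+\mu q^2h_2)\,\Sigma\,d\theta^2\\
&+(1+\mu q^2h_3)\frac{\sin^2\theta}\Sigma\big[(r^2+a^2)d\phi-a\,dt\big]^2\Big\}.
\end{aligned}}\label{final}
\end{equation}
Here
\begin{equation}
\begin{aligned}
h_0&=C+X+\Sigma y,\qquad& h_1&=h_2+h_3-h_0-2\Sigma n,\\
h_3&=C+\Sigma z,& h_2&=h_3+a^2\sin^2\theta\,f,
\end{aligned}
\end{equation}
the functions $z,n,Y$ are given by \eqref{sol}, and
\begin{equation}
\begin{aligned}
y&=2n+\frac r2(z+n)',& f&=\frac{2Y-1}{2\Delta}+z-2(y+n),\\
C&=-r^2(z+n)-2\int rn\,dr,\qquad& X&=-\frac{4mr}\Delta\int r(z+n)\,dr .
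\end{aligned}
\end{equation}
All the integrals are evaluated in the Appendix. The metric depends smoothly on $a$,
so it is a solution at $a=0$ too. It is regular on the axis, because the four
functions $h_0,\dots,h_3$ are polynomials in $\cos^2\theta$ and $h_2-h_3$ vanishes
there.

To compare with the weak field, choose $Z_0,Z_1,Z_2$ to vanish at infinity. At large
$r$ we have $\rho\simeq-5/(3r^4)$, so that $z\simeq y\simeq1/(4r^2)$ and
$n\simeq1/(2r^2)$. Then $h_0,\dots,h_3$ all behave as $-\ln r$, while
$S=-qr/2+O(\ln r)$. The conformal factor dominates. It shifts the potentials in
$ds^2=-(1+2\Phi)dt^2+(1-2\Psi)d\mathbf x^2$ by
\begin{equation}
\delta\Phi=-\delta\Psi=-\tfrac12\mu qr .\label{weak}
\end{equation}
For $q=2m$ and $\mu=-M^2/6$, these are the $M^2$ terms of the potentials
$\Phi=m(e^{-Mr}-4)/3r$ and $\Psi=-m(e^{-Mr}+2)/3r$ of \cite{KPP1}. Their terms of
order $M$ are constants, removed by rescaling the coordinates. For $\mu>0$,
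Eq.~\eqref{weak} reproduces $g_{tt}$ of \cite{MM}. As in the static case, the
expansion in $\mu$ requires $Mr\ll1$.

The same auxiliary fields give a rotating solution of the RT model. Its vacuum
equations are \cite{LLR}
\begin{equation}
G_{\alpha\beta}+\mu(2Ug_{\alpha\beta}+\nabla_\alpha S_\beta+\nabla_\beta S_\alpha)=0,
\qquad \Box S_\beta+\nabla^\alpha\nabla_\beta S_\alpha=-2\partial_\beta U,
\end{equation}
together with $\Box U=-R$. On a Ricci-flat background, $S_\alpha=\partial_\alpha S$
solves the second equation. At first order the first one is then \eqref{eom} without
$t_{\alpha\beta}$. It is solved by \eqref{final} with $h_0,\dots,h_3$ set to zero.

\section{Singularity at the Kerr Horizon}\label{sec:sing}

Let $|a|<m$. The Ricci scalar vanishes on the background, so its first-order value
does not depend on the gauge. From the trace of \eqref{eom},
\begin{equation}
R=\mu\Big[6qL+2q^2L^2+\frac{2q^2}\Sigma\Big(S_0'+\frac P{6\Delta}\Big)\Big].
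\end{equation}
As $r\to r_+$, $L$ diverges logarithmically and $N=N_++O(\Delta L)$ with $N_+$
finite. Therefore
\begin{equation}
R=\mu q^2\Big[\frac{a^2\sin^2\theta-6mr_+-8m^2N_+}{3\Sigma\Delta}+2L^2\Big]+O(L).
\end{equation}
If $q\neq0$, this is unbounded for every choice of the integration constants, and the
expansion in $\mu$ fails close to $r_+$. The metric with $q\ne0$ thus describes the
outside of a body. The value $q=2m$ used for black holes in \cite{KPP2,Patel} is not
compatible with a regular horizon at this order.

For $\mu<0$, black holes can be treated without any expansion, by the integral argument
of Bekenstein and Hawking \cite{Bekenstein,Hawking}. Consider a stationary,
axisymmetric and asymptotically flat vacuum solution $(g,U,S)$ of \eqref{eom} and
\eqref{aux}. Assume that
\begin{enumerate}
\item[(i)] the fields are smooth outside and on a horizon, which has compact sections
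and is generated by a combination of the two Killing vectors;
\item[(ii)] at each exterior point some combination of the Killing vectors is timelike;
\item[(iii)] $U$ and $S-S_\infty$ are $O(1/r)$ for some constant $S_\infty$, with
gradients $O(1/r^2)$;
\item[(iv)] $F>0$ and $U>-3$.
\end{enumerate}
Then $U=0$, $S$ is constant and $R_{\alpha\beta}=0$. To prove this, multiply
\eqref{trace} by $U$,
\begin{equation}
\nabla^\alpha(FU\nabla_\alpha U)=F\,\nabla^\alpha U\nabla_\alpha U-2\mu\,U^2(3+U).
\end{equation}
The gradient of $U$ is orthogonal to both Killing vectors, so by (ii) it is spacelike
or zero. By (iv), both terms on the right are nonnegative. Integrate over the region
between a spacelike slice ending on the future horizon and its time translate. The
fluxes through the two slices cancel, the flux through the horizon vanishes by (i), and
the flux at infinity vanishes by (iii). Hence $U=0$ and $\Box S=0$. The same argument
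for $\nabla^\alpha[(S-S_\infty)\nabla_\alpha S]$ shows that $S$ is constant, and
\eqref{eom} reduces to $FG_{\alpha\beta}=0$.

If the horizon is connected and nondegenerate, the uniqueness theorem for stationary
axisymmetric vacuum black holes \cite{Carter71,Robinson} shows that the exterior is
exactly Kerr. This is the member $q=0$ of \eqref{final}.

\section{Frame Dragging and Orbital Precession}\label{sec:drag}

An observer with zero angular momentum is dragged with angular velocity
$\omega=-g_{t\phi}/g_{\phi\phi}$. Writing
$\mathcal A=(r^2+a^2)^2-\Delta a^2\sin^2\theta$, Eq.~\eqref{final} gives, for any spin,
\begin{equation}
\omega=\frac{2mar}{\mathcal A}
-\mu q^2\,\frac{a\,(r^2+a^2)\,\Delta\Sigma}{\mathcal A^2}\,\big[X+\Sigma(y-z)\big].
\label{omega}
\end{equation}

There is an independent check at first order in $a$. The mixed $t\phi$ component of
\eqref{eom} in vacuum is $FR^t{}_\phi=\nabla^t\nabla_\phi F$. In terms of the areal
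radius $\bar r$, it integrates for any $\mu$ to
\begin{equation}
\frac{F\,\bar r^4}{\sqrt{-g_{tt}\,g_{\bar r\bar r}}}\,\frac{d\omega}{d\bar r}
=\text{const},
\end{equation}
which is Hartle's exterior equation \cite{Hartle} with an extra factor $F$. For our
metric it requires $6m(h_3+r^2n)+r^4[\Delta(h_0-h_3)/r^4]'$ to be constant at $a=0$. The
derivative of this expression is $r^2(r\zeta'+\nu)/2$, which vanishes by \eqref{ra} and
\eqref{rb}.

Now take a slowly rotating body with $q=2m$ and $J=ma$. At large $r$ the bracket in
\eqref{omega} is $O(m\ln r/r)$, and $\bar r=r(1+\mu S+\mu q^2h_3/2)$. For
$m\ll\bar r\ll1/M$ we get
\begin{equation}
\omega=\frac{2J}{\bar r^3}\Big[1-3\mu\,m\bar r+O(\mu m^2\ln\bar r)\Big].\label{drag}
\end{equation}
For $\mu=-M^2/6$ the dragging is enhanced by the fraction $M^2m\bar r/2$. This term is
of order $mJ$ and so lies beyond the linearized theory of \cite{KPP1}. It is also absent
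from both metrics of \cite{KPP2}. In the Newman--Janis metric the fractional correction
grows as $\bar r^2$, so \eqref{drag} confirms the conclusion there that the algorithm
fails. In the slowly rotating solution it grows only logarithmically. That calculation
sets $\nabla_t\nabla_\phi S=0$, whereas
$\nabla_t\nabla_\phi S=\frac12g^{rr}\partial_rg_{t\phi}\,\partial_rS$ is nonzero at first
order in $a$.

Near the Earth the correction \eqref{drag} is smaller than $(M\bar r)^2$ by a factor of
order $m/\bar r\sim10^{-9}$, so frame dragging gives no useful bound on $M$. Planetary
orbits are much more sensitive, as is familiar from tests of Yukawa forces and of the
graviton mass \cite{Talmadge,Will}. By \eqref{weak}, a planet feels a constant extra
radial acceleration $\mu m$. For an orbit with semimajor axis $a_o$, eccentricity $e_o$
and mean motion $\Omega_o$, a constant outward acceleration $a_r$ makes the perihelion
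precess at the mean rate $a_r\sqrt{1-e_o^2}/(\Omega_oa_o)$ (see e.g.\ \cite{RM}). Hence
\begin{equation}
|\dot\varpi|=\frac{M^2a_o^2}6\,\Omega_o\sqrt{1-e_o^2}.
\end{equation}
For Saturn, $a_o=1.43\times10^{12}$~m, $e_o\simeq0.055$ and $\Omega_o=4.40\times10^6$
arcsec/century. With the limit of $0.67\times10^{-3}$ arcsec/century on its anomalous
precession adopted in \cite{RM}, we find $Ma_o\lesssim3.0\times10^{-5}$, or
\begin{equation}
M\lesssim4.2\times10^{-24}\ \text{eV}.
\end{equation}
This is almost nine orders of magnitude below the Gravity Probe B bound of \cite{KPP1}.
It uses only the weak-field term, and it is an estimate from a published residual, not a
new fit of the ephemerides. The Lunar Laser Ranging argument of \cite{LLR} is far
stronger for $\mu>0$, but it relies on the cosmological time dependence of $S$, which we
have not used.

\section{Conclusions}\label{sec:concl}

We have obtained a rotating solution of the RR model, Eq.~\eqref{final}, which is of
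first order in the nonlocal coupling and exact in the mass and the spin. It reduces to
the known potentials at this order in the weak field, and it also yields a rotating
solution of the RT model. Its frame dragging is given by \eqref{omega}. The correction
requires a scalar charge. For $\mu<0$, a black hole satisfying the conditions of
Sec.~\ref{sec:sing} has no such charge and receives no correction at any order, so
searches for this effect should be directed at stars.

Through first order in $a$, the Kerr background and the fields \eqref{US} are the general
ones outside a slowly rotating spherical body, given that $U\to0$ at infinity. At higher
orders, Eq.~\eqref{final} has the status that the Kerr metric has in GR: a particular
star will have additional multipole moments, both in the metric and in $U$ and $S$. We
have not matched the solution to an interior, and we have not included the cosmological
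evolution of the auxiliary fields. These are the natural next steps.

\appendix
\section{The integrals}

Each formula below can be verified by one differentiation, and a constant may be added to
each integral. From \eqref{ra} and \eqref{sol},
\begin{align}
\int rz\,dr&=\frac\Delta4(xz'-z)+\frac{\Delta L^2}8+\frac N4+\frac m6(\Delta z'-D),\\
\int rn\,dr&=\frac{\Delta L^2}{24}+\frac{N-mD}{12}
-\Big(\frac14-\frac{2m}{3r}+\frac{a^2}{4r^2}\Big)Z_3
-\frac m2Z_2+\frac{r^2+a^2}4Z_1-\frac{mr^2}6Z_0 .
\end{align}
Since $r=x+m$, we have $Z_j=\sum_{i=0}^j\binom ji m^{j-i}\int x^i\rho\,dr$. Writing
\begin{equation}
\rho=\Big(\frac{3r+8mN}{6\Delta^2}\Big)'+\frac{(3m-x)L}{3\Delta^2}+\frac1{6\Delta^2}
\end{equation}
and integrating by parts,
\begin{equation}
\int x^i\rho\,dr=\frac{x^i(3r+8mN)}{6\Delta^2}
-i\Big(\frac{\alpha_i+m\alpha_{i-1}}2+\frac{4m}3\gamma_{i-1}\Big)
+m\beta_i-\frac{\beta_{i+1}}3+\frac{\alpha_i}6 .
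\end{equation}
Here $\alpha_i$, $\beta_i$ and $\gamma_i$ are primitives of $x^i/\Delta^2$,
$x^iL/\Delta^2$ and $x^iN/\Delta^2$ respectively:
\begin{align}
\alpha_0&=\frac{L-x/\Delta}{2\sigma^2},&
\alpha_1&=-\frac1{2\Delta},\nonumber\\
\alpha_2&=\sigma^2\alpha_0-L,&
\alpha_3&=\sigma^2\alpha_1+N-xL,\nonumber\\
\beta_0&=-\frac z\Delta,&
\beta_1&=-\frac L{2\Delta}-\frac{\alpha_0}2,\nonumber\\
\beta_2&=\sigma^2\beta_0-\frac{L^2}2,&
\beta_3&=\sigma^2\beta_1-\frac{D+xL^2}2,\\
\beta_4&=\sigma^2\beta_2+N-\frac{\sigma^2L^2}2,&
\gamma_0&=\alpha_0N+\frac{D-xL^2}{4\sigma^2},\nonumber\\
\gamma_1&=-\frac N{2\Delta}-\frac{L^2}4,&
\gamma_2&=\sigma^2\gamma_0-NL-D .\nonumber
\end{align}

\begin{thebibliography}{99}
\bibitem{Wetterich} C.~Wetterich, ``Effective nonlocal Euclidean gravity,''
Gen.\ Rel.\ Grav.\ {\bf 30}, 159 (1998) [gr-qc/9704052].

\bibitem{DW} S.~Deser and R.~P.~Woodard, ``Nonlocal cosmology,''
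Phys.\ Rev.\ Lett.\ {\bf 99}, 111301 (2007) [arXiv:0706.2151].

\bibitem{MM} M.~Maggiore and M.~Mancarella, ``Nonlocal gravity and dark energy,''
Phys.\ Rev.\ D {\bf 90}, 023005 (2014) [arXiv:1402.0448].

\bibitem{KM} A.~Kehagias and M.~Maggiore, ``Spherically symmetric static solutions in a
nonlocal infrared modification of General Relativity,'' JHEP {\bf 1408}, 029 (2014)
[arXiv:1401.8289].

\bibitem{FM} K.~Fernandes and A.~Mitra, ``Electrovacuum solutions in non-local gravity,''
Phys.\ Rev.\ D {\bf 97}, 105003 (2018) [arXiv:1710.09205].

\bibitem{LLR} E.~Belgacem, A.~Finke, A.~Frassino and M.~Maggiore, ``Testing nonlocal
gravity with Lunar Laser Ranging,'' arXiv:1812.11181.

\bibitem{KPP1} U.~Kumar, S.~Panda and A.~Patel, ``Metric for rotating object in infrared
corrected nonlocal gravity model,'' Phys.\ Rev.\ D {\bf 98}, 124040 (2018)
[arXiv:1808.04569].

\bibitem{KPP2} U.~Kumar, S.~Panda and A.~Patel, ``Blackhole in nonlocal gravity:
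comparing metric from Newmann-Janis algorithm with slowly rotating solution,''
arXiv:1906.11714.

\bibitem{Patel} A.~Patel, ``Modified gravity corrections in fundamental orbital
frequencies in Kerr spacetime,'' arXiv:2008.03918.

\bibitem{EG} A.~Eri\c{s} and M.~G\"urses, J.\ Math.\ Phys.\ {\bf 18}, 1303 (1977).

\bibitem{BG} I.~Bogush and D.~Gal'tsov, ``Generation of rotating solutions in
Einstein-scalar gravity,'' arXiv:2001.02936.

\bibitem{HLY} J.~Hu, D.~Li and N.~Yunes, ``Analytic metric for rotating black holes in
higher-derivative gravity,'' arXiv:2610.02004.

\bibitem{LHY} D.~Li, J.~Hu and N.~Yunes, ``One method to find them all: analytic black
holes beyond Einstein,'' arXiv:2610.37515.

\bibitem{Carter68} B.~Carter, Commun.\ Math.\ Phys.\ {\bf 10}, 280 (1968).

\bibitem{Bekenstein} J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 5}, 1239 and 2403 (1972).

\bibitem{Hawking} S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 25}, 167 (1972).

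\bibitem{Carter71} B.~Carter, Phys.\ Rev.\ Lett.\ {\bf 26}, 331 (1971).

\bibitem{Robinson} D.~C.~Robinson, Phys.\ Rev.\ Lett.\ {\bf 34}, 905 (1975).

\bibitem{Hartle} J.~B.~Hartle, Astrophys.\ J.\ {\bf 150}, 1005 (1967).

\bibitem{Talmadge} C.~Talmadge, J.-P.~Berthias, R.~W.~Hellings and E.~M.~Standish,
Phys.\ Rev.\ Lett.\ {\bf 61}, 1159 (1988).

\bibitem{Will} C.~M.~Will, ``Solar system versus gravitational-wave bounds on the graviton
mass,'' Class.\ Quant.\ Grav.\ {\bf 35}, 17LT01 (2018).

\bibitem{RM} M.~Roshan and B.~Mashhoon, ``Nonlocal gravity: modification of Newtonian
gravitational force in the Solar System,'' Universe {\bf 8}, 470 (2022)
[arXiv:2205.13276].
\end{thebibliography}
\end{document}
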